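\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HoG}{\mathrm{Ho}(\mathrm{Sp}_{G})}
\newcommand{\HoH}{\mathrm{Ho}(\mathrm{Sp}_{H})}
\newcommand{\res}{\mathrm{res}^G_H}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\uA}{\underline{A}}
\newcommand{\EG}{\underline{E}G}
\newcommand{\cdM}{\underline{\mathrm{cd}}_{\mathcal{M}}}
\newcommand{\gdst}{\underline{\mathrm{gd}}_{\mathrm{st}}}

\title[Stable geometric dimension and Mackey functors]{A short proof that stable geometric dimension equals Mackey cohomological dimension}
\author{Claude}
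\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a discrete group. B\'arcenas, Degrijse and Patchkoria proved that the minimal dimension of a stable classifying space for proper actions of $G$ is the Mackey cohomological dimension of $G$, and hence is the virtual cohomological dimension when $G$ is virtually torsion-free. We give a short proof of their theorem. It rests on the observation that the cofiber sequences which resolve the sphere spectrum split over every finite subgroup. Both inequalities then follow by induction, without equivariant homology or the Hurewicz theorem.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a discrete group, and write $\mF$ for the set of its finite subgroups. A model for $\EG$ is a $G$-CW-complex with stabilizers in $\mF$ on which every member of $\mF$ has a contractible fixed point set. Apart from an exception in dimension two, the least dimension of such a complex is the Bredon cohomological dimension of $G$ (see \cite{LuckMeintrup} and \cite[Section 4]{BDP}). For virtually torsion-free groups it can exceed the virtual cohomological dimension $\mathrm{vcd}(G)$ (see \cite{LearyNucinkis}).

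B\'arcenas, Degrijse and Patchkoria \cite{BDP} showed that this gap disappears in the homotopy category $\HoG$ of proper $G$-spectra, which is constructed in \cite{Fau} and \cite{DHLPS}. In that category the role of $\EG$ is played by a cell decomposition of the sphere spectrum $S^0$. We write $G/H_+$ for $\Sigma^\infty G/H_+$. By a \emph{wedge of orbits} we mean a $G$-spectrum $\bigvee_{i\in I}G/H_{i+}$ with all $H_i\in\mF$, where $I$ may be empty or infinite.

\begin{definition}[\cite{BDP}]\label{def: model}
A \emph{stable model for $\EG$} is a sequence $0=X^{-1}\to X^0\to X^1\to\cdots$ in $\HoG$ with $\mathrm{hocolim}_n X^n\cong S^0$, whose maps fit into stable cofiber sequences
\begin{equation}\label{eq: cells}
X^{n-1}\to X^n\to \Sigma^n W_n\to \Sigma X^{n-1}
\end{equation}
with each $W_n$ a wedge of orbits. It has \emph{dimension at most $d$} if $X^{n-1}\to X^n$ is an isomorphism for all $n>d$. The \emph{stable geometric dimension} $\gdst(G)$ is the least $d\geq0$ for which such a model exists, and is $\infty$ if there is no such $d$.
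\end{definition}

The algebraic counterpart is the Mackey cohomological dimension $\cdM(G)$ of Mart\'inez-P\'erez and Nucinkis \cite{MN}, which is the projective dimension of the Burnside ring functor $\uA$. Our aim is to reprove the main theorem of \cite{BDP}.

\begin{theorem}[{\cite[Theorems 1.2 and 4.2]{BDP}}]\label{th: main}
Every discrete group $G$ satisfies
\[ \cdM(G)=\gdst(G). \]
Consequently $\mathrm{vcd}(G)=\gdst(G)$ whenever $G$ is virtually torsion-free.
\end{theorem}

The only earlier proof we know of is the one in \cite[Section 4]{BDP}. It attaches a chain complex of Mackey functors to a stable model, and shows that this complex is a resolution by means of Bredon homology and Lewis's equivariant Hurewicz theorem. For the converse it truncates an unstable model for $\EG$, compares the chain complex of the skeleta with that of a second tower, and attaches top cells. The Hurewicz theorem is used again to find the attaching map and to recognize the result as $S^0$.

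We use instead that $S^0$ becomes a single orbit over each finite subgroup. Call a $G$-spectrum $Z$ \emph{locally projective} if over each finite subgroup it is a retract of a wedge of orbits. A map from a wedge of orbits to such a $Z$ that is surjective on $\upi_0$ splits over each finite subgroup. Its fiber is therefore locally projective again, and realizes a syzygy of $\upi_0Z$. So cell decompositions of $Z$ and free resolutions of $\upi_0Z$ obey the same recursion, and the theorem follows by induction on the length. No homology theory, Eilenberg--MacLane spectrum or unstable model is needed.

The ingredients have familiar precedents. Resolving an object by successive fibers is the Adams resolution of a projective class (see \cite{Christensen}). For a finite group, the retracts of wedges of orbits form the heart of a weight structure studied by Bondarko \cite[Section 4]{Bondarko}, and their lifting property is standard. His weight complexes compare towers with chain complexes in general, though to apply them here one would still have to identify the complex of $S^0$. Locally projective $G$-spectra behave like flat modules over a connective ring spectrum, whose projectivity can be read off from $\pi_0$ (see \cite[Section 7.2.2]{Lurie}). Finally, resolutions of $G$-modules that split over all finite subgroups underlie the relative cohomology of Nucinkis \cite{Nucinkis}. Our contribution is to apply this kind of splitting to $S^0$ directly. We use no results from these four works, nor from \cite{BDP}.

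Sections 2 and 3 collect standard background, and Section 4 contains the proof. Section 5 notes that the same argument handles finite models.

\section{Mackey functors}
We follow the conventions of \cite{MN}. The Mackey category $\mathcal{M}_{\mF}G$ has the objects $G/H$ for $H\in\mF$. Its morphism group $\Z^G[K,H]$ from $G/K$ to $G/H$ is the Grothendieck group of spans of $G$-sets $G/K\leftarrow\Delta\to G/H$ in which $\Delta$ has finitely many orbits. Spans are composed by pullback. A \emph{Mackey functor} is a contravariant additive functor from $\mathcal{M}_{\mF}G$ to abelian groups, and exactness is tested objectwise. A Mackey functor is \emph{free} if it is a direct sum of functors $\Z^G[-,H]$ with $H\in\mF$. By the Yoneda lemma, free functors are projective and every Mackey functor is a quotient of a free one.

The spans $G/K\leftarrow\Delta\to G/G$ define in the same way the \emph{Burnside ring functor} $\uA$, and $\cdM(G)$ is its projective dimension. The main theorem of \cite{MN} states that
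\begin{equation}\label{eq: vcd}
\cdM(G)=\mathrm{vcd}(G)\quad\text{for every virtually torsion-free group $G$}.
\end{equation}
As in \cite{BDP}, this algebraic result serves only to deduce the second sentence of Theorem \ref{th: main} from the first.

The following fact is well known.

\begin{lemma}\label{lemma: free}
Let $d\geq0$. Then $\cdM(G)\leq d$ if and only if there is an exact sequence $0\to F_d\to\cdots\to F_0\to\uA\to0$ with all $F_n$ free.
\end{lemma}

\begin{proof}
Only the forward implication needs proof. If $d\geq1$, choose an exact sequence
\[ 0\to P\to F_{d-1}\to\cdots\to F_0\to\uA\to0 \]
with all $F_n$ free. Then $P$ is projective, so $P\oplus Q$ is free for some $Q$. The free functor $F=\bigoplus_{\mathbb{N}}(P\oplus Q)$ satisfies $P\oplus F\cong F$ (the Eilenberg swindle). Now add $\mathrm{id}\colon F\to F$ in degrees $d$ and $d-1$.

If $d=0$, then $\uA$ embeds in a free functor $\bigoplus_i\Z^G[-,H_i]$. Evaluation at $G/e$ embeds the trivial $G$-module $\Z$ in $\bigoplus_i\Z[G/H_i]$. Hence some orbit $G/H_i$ is finite. So $G$ is finite, and $\uA=\Z^G[-,G]$ is free.
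\end{proof}

\section{Proper $G$-spectra}
A $G$-spectrum is an orthogonal spectrum with an action of $G$. For $H\in\mF$, let $\pi_n^HX$ be the $n$-th genuine equivariant homotopy group of the underlying $H$-spectrum of $X$. Inverting the maps that induce isomorphisms on all these groups gives $\HoG$. This is a triangulated category with coproducts given by wedges. We call its distinguished triangles \emph{stable cofiber sequences} and write $[X,Y]^G$ for its morphism groups. We need the following basic properties, which hold for every discrete group (see \cite[Section 6]{Fau} and \cite[Chapters 1 and 2]{DHLPS}).

\begin{itemize}
\item[(S1)] For $H\in\mF$ there are natural isomorphisms $[\Sigma^nG/H_+,X]^G\cong\pi_n^HX$, and $\pi_n^H$ takes wedges to direct sums. If all these groups vanish, then $X\cong0$.
\item[(S2)] The assignment $G/H\mapsto G/H_+$ extends to a fully faithful additive functor from $\mathcal{M}_{\mF}G$ to $\HoG$. Thus the groups $\pi_n^HX$ form a Mackey functor $\upi_nX$, and $\upi_0(G/H_+)\cong\Z^G[-,H]$. Moreover $\upi_0S^0\cong\uA$, and $\upi_n(G/H_+)=0$ for $n<0$.
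\item[(S3)] For $H\in\mF$, restricting the action gives an exact functor $\res\colon\HoG\to\HoH$, and $\pi_n^K\circ\res=\pi_n^K$ for all $K\leq H$.
\end{itemize}

By (S1) and (S2), the free Mackey functors are, up to isomorphism, the functors $\upi_0W$ with $W=\bigvee_iG/H_{i+}$ a wedge of orbits. For such $W$ and any $X$, the map
\begin{equation}\label{eq: yoneda}
\upi_0\colon[W,X]^G\longrightarrow\mathrm{Hom}(\upi_0W,\upi_0X)
\end{equation}
is bijective, since (S1) and the Yoneda lemma identify it with the identity of $\prod_i\pi_0^{H_i}X$.

Let $W_0,\dots,W_d$ be wedges of orbits. We say that $Z$ is \emph{built from $(W_0,\dots,W_d)$} if there are stable cofiber sequences \eqref{eq: cells} for $0\leq n\leq d$ with $X^{-1}=0$ and $X^d\cong Z$. We allow $d=-1$, in which case this means $Z\cong0$. If $Z$ is built from such a list, then (S2) and the long exact sequences of \eqref{eq: cells} give
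\begin{equation}\label{eq: connective}
\upi_nZ=0\quad\text{for } n<0.
\end{equation}
The next lemma describes the usual operation of collapsing the $0$-skeleton.

\begin{lemma}\label{lemma: collapse}
Let $d\geq0$. Then $Z$ is built from $(W_0,\dots,W_d)$ if and only if there is a stable cofiber sequence $Z'\to W_0\to Z\to\Sigma Z'$ with $Z'$ built from $(W_1,\dots,W_d)$.
\end{lemma}

\begin{proof}
For $d=0$ both conditions say that $Z\cong W_0$, so let $d\geq1$. For classes of objects $\mathcal{B}$ and $\mathcal{C}$, let $\mathcal{B}\star\mathcal{C}$ be the class of all $X$ that fit into a stable cofiber sequence $B\to X\to C\to\Sigma B$ with $B\in\mathcal{B}$ and $C\in\mathcal{C}$. The operation $\star$ commutes with $\Sigma$, and it is associative by the octahedral axiom \cite[Lemme 1.3.10]{BBD}. Hence
\[ \big(\cdots(W_0\star\Sigma W_1)\star\cdots\big)\star\Sigma^dW_d
 \;=\; W_0\star\Sigma\big(W_1\star\Sigma W_2\star\cdots\star\Sigma^{d-1}W_d\big). \]
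The first condition of the lemma says that $Z$ lies in the left-hand class. After a rotation of the triangle, the second says that $Z$ lies in the right-hand class.
\end{proof}

\section{Geometric and cohomological dimension}
To make an induction possible, we prove the theorem for a class of $G$-spectra that contains $S^0$ and is closed under passing to syzygies.

\begin{definition}
A $G$-spectrum $Z$ is \emph{locally projective} if, for every $H\in\mF$, the $H$-spectrum $\res Z$ is a retract in $\HoH$ of a wedge of orbits $\bigvee_jH/K_{j+}$.
\end{definition}

Every $G$-set $T$ is a disjoint union of $H$-orbits, so $\res\Sigma^\infty T_+$ is a wedge of orbits. In particular $S^0$ and all wedges of orbits are locally projective.

\begin{lemma}\label{lemma: key}
Let $Z$ be locally projective.
\begin{itemize}
\item[(1)] If $\upi_0Z=0$, then $Z\cong0$.
\item[(2)] Let $Z'\to W\xrightarrow{p}Z\xrightarrow{\partial}\Sigma Z'$ be a stable cofiber sequence in which $W$ is a wedge of orbits and $\upi_0(p)$ is surjective. Then $Z'$ is locally projective, and the sequence
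\[ 0\to\upi_0Z'\to\upi_0W\to\upi_0Z\to0 \]
is exact.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that a map $f\colon Z\to Y$ with $\upi_0(f)=0$ satisfies $\res f=0$ for every $H\in\mF$. Choose a map $r\colon\bigvee_jH/K_{j+}\to\res Z$ that has a section. By (S3), and (S1) for the group $H$, the components of $r$ are elements $z_j\in\pi_0^{K_j}Z$. The components of $(\res f)\circ r$ are then $f_*(z_j)=0$. So $(\res f)\circ r=0$, and composing with the section proves the claim.

For (1), take $f=\mathrm{id}_Z$. Then $\res Z\cong0$ for all $H\in\mF$, so $Z\cong0$ by (S1) and (S3).

For (2), take $f=\partial$, which is zero on $\upi_0$ because $\partial\circ p=0$ and $\upi_0(p)$ is surjective. For each $H\in\mF$ the restricted cofiber sequence has connecting map zero, so it splits:
\[ \res W\cong\res Z'\vee\res Z. \]
Thus $\res Z'$ is a retract of the wedge of orbits $\res W$. Applying $\pi_0^H$ shows that the sequence in (2) is exact at the object $G/H$.
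\end{proof}

\begin{proposition}\label{prop: main}
Let $Z$ be locally projective, let $d\geq-1$, and let $W_0,\dots,W_d$ be wedges of orbits. Then $Z$ is built from $(W_0,\dots,W_d)$ if and only if there is an exact sequence of Mackey functors
\begin{equation}\label{eq: resolution}
0\to\upi_0W_d\to\cdots\to\upi_0W_1\to\upi_0W_0\xrightarrow{\varepsilon}\upi_0Z\to0.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $d$, for all $Z$ at once. For $d=-1$ the assertion is that $Z\cong0$ if and only if $\upi_0Z=0$, which holds by Lemma \ref{lemma: key}(1). Now let $d\geq0$.

Suppose that $Z$ is built from $(W_0,\dots,W_d)$. Lemma \ref{lemma: collapse} gives a stable cofiber sequence
\begin{equation}\label{eq: step}
Z'\to W_0\xrightarrow{p}Z\to\Sigma Z'
\end{equation}
with $Z'$ built from $(W_1,\dots,W_d)$. Since $\upi_{-1}Z'=0$ by \eqref{eq: connective}, the map $\varepsilon=\upi_0(p)$ is surjective. By Lemma \ref{lemma: key}(2), $Z'$ is locally projective and $\upi_0Z'\cong\ker\varepsilon$. The induction hypothesis gives an exact sequence
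\begin{equation}\label{eq: shorter}
0\to\upi_0W_d\to\cdots\to\upi_0W_1\to\ker\varepsilon\to0,
\end{equation}
and hence \eqref{eq: resolution}.

Conversely, suppose that \eqref{eq: resolution}, and hence \eqref{eq: shorter}, is given. By \eqref{eq: yoneda} there is a map $p\colon W_0\to Z$ with $\upi_0(p)=\varepsilon$. Complete it to a stable cofiber sequence \eqref{eq: step}. By Lemma \ref{lemma: key}(2) again, $Z'$ is locally projective and $\upi_0Z'\cong\ker\varepsilon$. The induction hypothesis shows that $Z'$ is built from $(W_1,\dots,W_d)$. So $Z$ is built from $(W_0,\dots,W_d)$ by Lemma \ref{lemma: collapse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
Fix an integer $d\geq0$. A stable model of dimension at most $d$ has $X^d\cong\mathrm{hocolim}_nX^n\cong S^0$, so it builds $S^0$ from $(W_0,\dots,W_d)$. Conversely, if $S^0$ is built from such a list, then setting $X^n=X^d$ and $W_n=0$ for $n>d$ gives a stable model of dimension at most $d$. Combining this with Proposition \ref{prop: main} for $Z=S^0$ and with Lemma \ref{lemma: free}, we obtain
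\begin{align*}
\gdst(G)\leq d
&\iff S^0\text{ is built from some list }(W_0,\dots,W_d)\\
&\iff \uA\text{ has a free resolution of length at most }d\\
&\iff \cdM(G)\leq d.
\end{align*}
As $d$ is arbitrary, the two invariants agree, whether finite or infinite. The statement about $\mathrm{vcd}(G)$ now follows from \eqref{eq: vcd}.
\end{proof}

\begin{remark}
The splittings in Lemma \ref{lemma: key} need not be compatible as $H$ varies. All cofiber sequences are formed in $\HoG$, and the splittings serve only to verify conditions that are tested on one finite subgroup at a time.
\end{remark}

\section{Finite models}
A stable model of dimension at most $d$ is \emph{finite} if $W_0,\dots,W_d$ are finite wedges of orbits. Since Proposition \ref{prop: main} keeps track of the cells, it also yields the algebraic criterion for finite models in \cite[Theorem 5.5]{BDP}.

\begin{corollary}
Let $G$ be a discrete group and $d\geq0$. There is a finite stable model for $\EG$ of dimension at most $d$ if and only if $\uA$ has a resolution of length at most $d$ by finitely generated free Mackey functors.
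\end{corollary}

\begin{proof}
The finitely generated free Mackey functors are the functors $\upi_0W$ with $W$ a finite wedge of orbits. Apply Proposition \ref{prop: main} to $Z=S^0$.
\end{proof}

\end{document}
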